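\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\PGL}{\mathrm{PGL}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem \ref{thm:normal}}
\newtheorem*{thmB}{Theorem \ref{thm:geometric}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
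\newtheorem*{notation}{Notation}
\newtheorem{remark}[theorem]{Remark}

\title{On interpolation for projective varieties embedded in high degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every smooth complex projective variety of dimension $n\geq 2$, embedded in $\PP^N$ by a high power of an ample line bundle, satisfies interpolation, and that its normal bundle does too. In particular, a projective transformation moves the variety through $N+n+2$ general points if and only if its group of projective automorphisms has dimension at most $n(n+2)$. The Gale transform turns the question into a bi-graded interpolation problem, which we specialize to a singly graded one. The Horace method then lowers the degree to a fixed value, where a differential argument along a ramification divisor completes the proof.
\end{abstract}

\maketitle

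\section{Introduction}
Through $N+3$ general points of $\PP^N$ there passes a rational normal curve, as a count of parameters predicts. The {\it interpolation problem} asks for which families of projective varieties such a count gives the right answer. For curves it was solved by A.~Atanasov, E.~Larson and D.~Yang in the general nonspecial case \cite{ALY}, and by E.~Larson and I.~Vogt for all Brill--Noether curves \cite{LV}.

In higher dimension the literature treats only a few special families. A.~Coble found the Veronese surfaces through nine general points of $\PP^5$ \cite{Co}. After work on scrolls by D.~Eisenbud and S.~Popescu \cite{EP} and by I.~Coskun \cite{Cos}, A.~Landesman settled the smooth varieties of minimal degree \cite{La}. A.~Landesman and A.~Patel formulated the problem in any dimension and dealt with balanced complete intersections and, for point conditions, del Pezzo surfaces \cite{LP}; see also \cite{DP}. R.~Shang proved interpolation for quadratic Veronese varieties of odd dimension \cite{Sh}. Here we solve the problem for an {\it arbitrary} smooth variety, in all high multiples of any polarization.

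Our use of the Horace method draws on the study of fat points in $\PP^1\times\PP^1$ by E.~Carlini, M.V.~Catalisano and A.~Oneto \cite{CCO}. Following \cite{CGG}, they replace a bi-graded problem with a singly graded one. They then specialize points on divisors which become fixed components, and use the differential method of J.~Alexander and A.~Hirschowitz \cite{AH} so that no condition is wasted. Our reduction to a singly graded problem and our differential step resemble theirs, with constructions specific to the normal bundle.

\subsubsection*{Formulation of the problem and main results.}
We work over $\CC$.

\begin{definition}
Let $\cH$ be an irreducible closed subvariety of the Hilbert scheme of $n$-dimensional subschemes of $\PP^N$, and write $\dim\cH=s(N-n)+r$ with $0\leq r<N-n$. As in \cite{LP}, we say that $\cH$ {\it satisfies interpolation} if some member of $\cH$ contains $s$ general points and meets a general linear space of dimension $N-n-r$.

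A space $V$ of sections of a vector bundle $\cN$ {\it satisfies interpolation} if the evaluation $V\to\bigoplus_{p\in Z}\cN_p$ has maximal rank for a general finite set $Z$ of each cardinality.
\end{definition}

Throughout, $X$ is a smooth connected projective variety of dimension $n\geq2$ and $\cO_X(1)$ is ample. For $t\gg0$, let $X_t\subset\PP^N$ be the embedding by the complete system $|\cO_X(t)|$ and let $\cN$ be its normal bundle. We write $V_0\subset H^0(\cN)$ for the tangent space to the $\PGL_{N+1}$-orbit of $X_t$.

\begin{center}
\medskip
{\sc Question.} {\it How many general points can a translate, or a deformation, of $X_t$ contain?}
\medskip
\end{center}

We first answer the infinitesimal form of the question.

\begin{thmA}
For all $t\gg0$, every vector space $V$ with $V_0\subset V\subset H^0(\cN)$ satisfies interpolation.
\end{thmA}

The geometric answer follows. It needs no assumption on the deformations of $X$, which may be obstructed.

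\begin{thmB}
For all $t\gg0$, the following hold.
\begin{enumerate}
\item Every irreducible $\PGL_{N+1}$-invariant closed subvariety of the Hilbert scheme containing $[X_t]$ satisfies interpolation. In particular, every irreducible component through $[X_t]$ does.
\item The largest number of general points lying on a projective translate of $X_t$ is $N+n+2$ if the stabilizer of $X_t$ in $\PGL_{N+1}$ has dimension at most $n(n+2)$, and $N+n+1$ otherwise.
\end{enumerate}
\end{thmB}

\begin{remark}
The threshold for $t$ depends on $(X,\cO_X(1))$, and the proof gives no explicit value. Thus the results quoted above, which concern specific embeddings, are not consequences of ours. The use of the Gale transform for interpolation goes back to \cite{Co,EP,LP}, and its description for complete intersections is studied in \cite{EP,Iw}. The way we extend a linear relation one divisor at a time (Lemma \ref{lem:extension}) resembles the induction used for sums of powers in \cite{BS}.
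\end{remark}

\subsubsection*{Structure of the paper.}
Section \ref{sec:tools} reduces the problem to one about differential forms on the cone over $X$, and sets up the Horace method for these forms. Section \ref{sec:fixed} constructs the configurations from which the induction starts. Section \ref{sec:high} raises the degree and proves the two theorems.

\section{Approach and tools}\label{sec:tools}

\subsection{From a bi-graded problem to a graded one}

\begin{notation}
Let $\widehat X$ be the complement of the zero section in $\cO_X(-1)$. Sections of $\cO_X(j)$ are homogeneous functions of degree $j$ on $\widehat X$. Points of $X$ always come with a lift to $\widehat X$, so that sections take numerical values. Limits and neighbourhoods refer to the Euclidean topology.

Let $\cA$ be the Atiyah bundle on $X$, of rank $n+1$, whose sections are the $\CC^*$-invariant vector fields on $\widehat X$. If $f$ has degree $j>0$, then $\dd f\in H^0(\cA^\vee(j))$. By Euler's formula, $f$ is singular at $p$ exactly when $\dd f(p)=0$.

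Fix a very ample $A=\cO_X(b)$ with $K_X\otimes A$ ample, $H^1(A)=0$ and $h^0(A)\geq n+4$. Fix $0\leq b_0<b$ and put
$$
R=H^0(A),\quad h=\dim R,\quad L_e=\cO_X(b_0+be),\quad H_e=H^0(L_e),\quad M_e=\dim H_e.
$$
As there are finitely many $b_0$, it suffices to study the embeddings by $L_d$ for $d\gg0$; then $N=M_d-1$. We only use indices $e\geq 1$ so large that $L_e$ is very ample and $H^1(L_e)=0$. For a finite set $Z$, let
$$
I_e(Z)=\{f\in H_e: f|_Z=0\},\qquad W_e(Z)=\Big\{w\in\CC^Z:\sum_p w_pf(p)=0\text{ for all }f\in H_e\Big\}.
$$
Thus $W_e(Z)$ is dual to $H^1(L_e\otimes\cI_Z)$, and
\begin{equation}\label{eq:WI}
\dim W_e(Z)-\dim I_e(Z)=|Z|-M_e.
\end{equation}
\end{notation}

The normal bundle fits in the exact sequence
\begin{equation}\label{eq:normal}
0\to\cA\to H_d^*\otimes L_d\to\cN\to0,
\end{equation}
where $v\in\cA$ is sent to $f\mapsto v(f)$. Hence $V_0=\mathrm{End}(H_d)/H^0(\cA)$ and $H^0(\cN)/V_0=H^1(\cA)$. The spaces in Theorem \ref{thm:normal} are the preimages $V_\Delta$ of the subspaces $\Delta\subset H^1(\cA)$, and
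\begin{equation}\label{eq:dimV}
\dim V_\Delta=(M_d+n+1)(M_d-n-1)+q(\Delta),\qquad q(\Delta):=(n+1)^2-h^0(\cA)+\dim\Delta.
\end{equation}
The bundle $\cN$ has rank $M_d-n-1$, while $q(\Delta)$ is independent of $d$. So the critical numbers of points are $M_d+k$ with $k\in\{n,n+1,n+2\}$.

Let $T_\Delta(Z)\subset H^1(\cA\otimes\cI_Z)$ be the preimage of $\Delta$. There is an exact sequence
\begin{equation}\label{eq:T}
H^0(\cA)\to\bigoplus_{p\in Z}\cA_p\to T_\Delta(Z)\to\Delta\to0.
\end{equation}
A form $\theta\in H^0(\cA^\vee\otimes L_e)$ sends $\eta\in T_\Delta(Z)$ to a class $\theta(\eta)\in H^1(L_e\otimes\cI_Z)$. For $w\in W_e(Z)$ we put $\langle\eta,\theta\rangle_w=w(\theta(\eta))$.

\begin{remark}\label{rem:continuity}
Choose an affine cover $(U_\alpha)$ with $Z\subset U_0$, and represent $\Delta$ by a space of cocycles. Then $T_\Delta(Z)$ is the quotient of $\Delta\oplus\bigoplus_p\cA_p$ by the image of $H^0(\cA)$, and
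$$
\langle(\delta,v),\theta\rangle_w=\sum_pw_p\big(\theta(v_p)-\varphi_0(p)\big),
$$
where $(\varphi_\alpha)$ is a cochain of $L_e$ with coboundary $\theta(\delta)$. In particular, the pairing depends continuously on $\Delta$, $Z$ and $w$. Also, if $\langle T_\Delta(Z),\theta\rangle_w=0$, then $\theta$ vanishes at each $p$ with $w_p\neq0$.
\end{remark}

For a subspace $W\subset W_d(Z)$, consider the bilinear form
$$
\Psi(Z,W):T_\Delta(Z)\times(W\otimes H_d)\to\CC,\qquad(\eta,w\otimes f)\mapsto\langle\eta,\dd f\rangle_w .
$$

\begin{lemma}\label{lem:gale}
If $I_d(Z)=0$, then the kernel and the cokernel of $V_\Delta\to\bigoplus_{p\in Z}\cN_p$ have the dimensions of the left and the right kernel of $\Psi(Z,W_d(Z))$, respectively.
\end{lemma}
\begin{proof}
Tensoring \eqref{eq:normal} with $\cI_Z$ gives $H^0(\cA\otimes\cI_Z)=0$ and the exact sequence
$$
0\to H^0(\cN\otimes\cI_Z)\to H^1(\cA\otimes\cI_Z)\to H_d^*\otimes W_d(Z)^*.
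$$
This identifies the kernel. If $|Z|=M_d+k$, then \eqref{eq:WI}, \eqref{eq:dimV} and \eqref{eq:T} give
$$
\dim T_\Delta(Z)-\dim (W_d(Z)\otimes H_d)=\dim V_\Delta-(M_d+k)(M_d-n-1),
$$
and the assertion on the cokernel follows.
\end{proof}

The space $W_d(Z)$ defines the Gale transform of $Z$ in $\PP^{k-1}$. The right kernel is therefore a linear system of bi-degree $(d,1)$ on $X\times\PP^{k-1}$, with first order conditions at $M_d+k$ points. To remove the second factor, we will choose $Z$ so that a projection of $X$ plays the role of the Gale transform.

\begin{definition}
A {\it weighted set of level $e$} is a pair $(Z,c)$ with $c\in W_{e+1}(Z)$.
\end{definition}

For such a pair, $cR:=\{(c_px(p))_p:x\in R\}$ is contained in $W_e(Z)$, and
\begin{equation}\label{eq:single}
\langle\eta,\dd f\rangle_{cx}=\langle\eta,x\,\dd f\rangle_c\qquad(x\in R,\ f\in H_e).
\end{equation}
We fix general sections $x_0,\ldots,x_{n+1}\in R$, and write $B_k=\langle x_0,\ldots,x_{k-1}\rangle$ and $B=B_{n+1}$. The system $B$ has no base points. By \eqref{eq:single}, the form $\Psi(Z,cB_k)$ only involves the singly graded objects $\sum x_i\,\dd f_i$.

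\subsection{Lemmata}
Our weighted sets will have $I_d(Z)\neq0$, so Lemma \ref{lem:gale} does not apply to them directly. The next lemma allows us to use them anyway.

\begin{lemma}\label{lem:limit}
Let $|Z|=M_d+k$. Assume that no nonzero section of $\cA$ vanishes on $Z$, and that the map
\begin{equation}\label{eq:transversal}
W_d(Z)\otimes I_d(Z)\to\bigoplus_{p\in Z}\cA_p^\vee,\qquad w\otimes f\mapsto(w_p\,\dd f(p))_p,
\end{equation}
is injective. Let $W\subset W_d(Z)$ have dimension $k$. Then, for the evaluation of $V_\Delta$ at $M_d+k$ general points, the dimensions of the kernel and the cokernel are at most those of the left and the right kernel of $\Psi(Z,W)$.
\end{lemma}
\begin{proof}
Write $H_d=H'\oplus I_d(Z)$ and $\CC^Z=\ev_Z(H')\oplus C$, so that $C\cong W_d(Z)^*$. For $\widetilde Z$ near $Z$, the evaluation $\ev_{\widetilde Z}:H_d\to\CC^Z$ has a block form $\left(\begin{smallmatrix}\alpha&\beta\\ \gamma&\delta\end{smallmatrix}\right)$ with $\alpha$ invertible. Put $S(\widetilde Z)=\delta-\gamma\alpha^{-1}\beta:I_d(Z)\to C$. We have $S(Z)=0$, and the differential of $S$ at $Z$ is the transpose of \eqref{eq:transversal}. Thus $S$ is a submersion at $Z$.

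By \eqref{eq:WI}, there is an isomorphism $\phi:I_d(Z)\to W^\perp\subset C$. Choose $Z_\varepsilon\to Z$ with $S(Z_\varepsilon)=\varepsilon\phi$. For small $\varepsilon\neq0$, the map $\ev_{Z_\varepsilon}$ is injective, with image $\ev_{Z_\varepsilon}(H')\oplus W^\perp$. Hence $W_d(Z_\varepsilon)$ tends to $W$. The spaces $T_\Delta(Z_\varepsilon)$ and $T_\Delta(Z)$ have equal dimensions, by \eqref{eq:T}. The result follows from Remark \ref{rem:continuity}, Lemma \ref{lem:gale} and semicontinuity.
\end{proof}

\begin{notation}
Let $\cQ$ and $\cQ^+$ be the cokernels of the maps $\cA\to A^{\oplus(n+1)}$ and $\cA\to A^{\oplus(n+2)}$ given by $v\mapsto(v(x_i))_i$. Let $\Sigma\in|K_X\otimes A^{n+1}|$ be the divisor of the determinant of the first map. It is the ramification divisor of the morphism $X\to\PP^n$ defined by $B$.
\end{notation}

\begin{lemma}\label{lem:ramification}
The divisor $\Sigma$ is normal and irreducible, $\cQ$ is a torsion-free $\cO_\Sigma$-module, and $\cQ^+$ is a torsion-free $\cO_X$-module.
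\end{lemma}
\begin{proof}
The forms $\dd x$, for $x\in R$, generate $\cA^\vee\otimes A$. By Kleiman's transversality theorem \cite{Kl}, $\Sigma$ is smooth outside the locus of corank at least two, which has codimension at least $4$ in $X$. By the same theorem, the second map degenerates in codimension at least $2$. So $\Sigma$ is normal. It is connected, being ample, and hence irreducible.

Both cokernels have projective dimension at most one, so their associated points have codimension at most one in $X$. Finally, the equation of $\Sigma$ annihilates $\cQ$, and $\cQ^+$ is locally free in codimension one.
\end{proof}

\subsection{Horace method}
When we remove a fixed component from a form $\sum x_i\,\dd f_i$, the residue has a different shape. We keep track of the change with an integer parameter.

Let $Y$ be $X$, or a smooth complete intersection of members of $|B|$. Let $B_Y$ be the quotient of $B$ by the equations of $Y$. It is a system without base points on $Y$, of vector space dimension $\dim Y+1$. In this subsection $(x_i)$ denotes any basis of $B_Y$, and we write elements of $B_Y\otimes H^0(Y,L_e)$ as $f=\sum x_i\otimes f_i$.

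\begin{definition}
For $\lambda\in\mathbb Z$, put
$$
E^Y_e(\lambda)=\Big\{(f,\sigma)\in \big(B_Y\otimes H^0(Y,L_e)\big)\oplus H^0(Y,L_{e+1}):\ \sum x_if_i=\lambda\sigma\Big\},
$$
and associate with $(f,\sigma)$ the form $\theta(f,\sigma)=\sum f_i\,\dd x_i-\dd\sigma$ on $\widehat Y$. A finite subset of $Y$ {\it kills} $E^Y_e(\lambda)$ if $(0,0)$ is the only pair whose form vanishes on it. We omit $Y$ when $Y=X$.
\end{definition}

For $\lambda=1$ we recover $\theta(f,\sigma)=-\sum x_i\,\dd f_i$. For any $\lambda\neq0$, the pair is determined by $f$, which is arbitrary, and its form is
\begin{equation}\label{eq:thetamu}
\theta_\mu(f):=\sum f_i\,\dd x_i-\mu\,\dd\Big(\sum x_if_i\Big),\qquad\mu=1/\lambda.
\end{equation}

\begin{lemma}\label{lem:horace}
Let $D=\{\ell=0\}$ be a smooth member of $|B_Y|$. Let $Z_D\subset D$ kill $E^D_e(\lambda)$, and assume that no nonzero section of $L_e|_D$ vanishes on $Z_D$. If $(f,\sigma)\in E^Y_e(\lambda)$ and $\theta(f,\sigma)$ vanishes on $Z_D$, then there is $(f',\sigma')\in E^Y_{e-1}(\lambda-1)$ with
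$$
f_i=\ell f_i'+\frac{\partial\ell}{\partial x_i}\,\sigma',\qquad\sigma=\ell\sigma',\qquad\theta(f,\sigma)=\ell\,\theta(f',\sigma').
$$
\end{lemma}
\begin{proof}
We may take $x_0=\ell$. The restriction of $(f,\sigma)$ to $D$ lies in $E_e^D(\lambda)$, and its form is the pull-back of $\theta(f,\sigma)$. So this restriction is zero, that is, $\sigma=\ell\sigma'$ and $f_i=\ell f_i'$ for $i\geq1$. Then
$$
\theta(f,\sigma)=(f_0-\sigma')\,\dd\ell+\ell\Big(\sum_{i\geq1}f_i'\,\dd x_i-\dd\sigma'\Big).
$$
Hence $f_0-\sigma'$ vanishes on $Z_D$, and therefore $f_0=\sigma'+\ell f_0'$. Dividing $\sum x_if_i=\lambda\sigma$ by $\ell$ gives $\sum x_if_i'=(\lambda-1)\sigma'$.
\end{proof}

Each step lowers $\lambda$ by one. After many steps $\mu$ is small, and $\theta_\mu$ is close to the operator $\theta_0$, which does not differentiate $f$. This is where the high degree is used.

\begin{proposition}\label{prop:general}
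There is $e_0$ such that, for all $e\geq e_0$ and all $\lambda\leq1$, a general set of $h^0(Y,L_e)$ points of $Y$ kills $E^Y_e(\lambda)$.
\end{proposition}
\begin{proof}
We use induction on $\dim Y$. If $\dim Y=0$, the set is $Y$ itself. The value of $\theta(f,\sigma)$ on the Euler field is $(b\lambda-b_0-b(e+1))\sigma$, and the coefficient is negative. So $\sigma=0$, and then $f=0$.

If $\dim Y>0$, then $Y$ is irreducible and it suffices to find one set with the property. Apply the inductive hypothesis to one smooth member of $|B_Y|$. Choose $e'$ above the resulting threshold, and such that $H^1(Y,L_j)=0$ for $j\geq e'$. By semicontinuity, for each $j>e'$ and $\lambda\leq1$, the conclusion holds in degree $j$ on a general member of $|B_Y|$.

Let $Z'$ consist of $h^0(Y,L_{e'})$ general points. At these points the $\dd x_i$ are a basis of the cotangent space of $\widehat Y$, so $f\mapsto\theta_0(f)|_{Z'}$ is injective. By \eqref{eq:thetamu}, $Z'$ kills $E^Y_{e'}(\lambda')$ for all $\lambda'\ll0$.

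For $e'<j\leq e$, add to $Z'$ a general set of $h^0(D_j,L_j)$ points of a general $D_j\in|B_Y|$. The total number of points is $h^0(Y,L_e)$. Lemma \ref{lem:horace}, applied to $D_e,\ldots,D_{e'+1}$ in this order, shows that this set kills $E_e^Y(\lambda)$ if $Z'$ kills $E_{e'}^Y(\lambda-e+e')$. For $e\gg0$ this is true for all $\lambda\leq1$.
\end{proof}

\begin{definition}
A {\it $(j,\lambda)$-layer} on a smooth $D\in|B|$ is a set of $h^0(D,L_j)$ points of $D$ such that:
\begin{itemize}
\item[(L1)] no nonzero section of $L_j|_D$ vanishes on it;
\item[(L2)] it kills $E^D_j(\lambda)$;
\item[(L3)] no nonzero section of $L_{j+2}|_D$ is singular at all its points.
\end{itemize}
\end{definition}

\begin{corollary}\label{cor:layers}
There is $e_1$ such that, for all $j>e_1$ and $\lambda\leq1$, a general set of $h^0(D,L_j)$ points on a general $D\in|B|$ is a $(j,\lambda)$-layer.
\end{corollary}
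\begin{proof}
The conditions are open in $D$ and in the points, so we may work on one smooth $D$. Condition (L1) is clear, and (L2) is Proposition \ref{prop:general}. By \cite[Theorem 1.1]{AH}, on an integral projective variety, general unions of double points impose conditions of maximal rank on all sufficiently high twists of a given line bundle by an ample one. This gives (L3), because $n\,h^0(D,L_j)\geq h^0(D,L_{j+2})$ for $j\gg0$.
\end{proof}

\section{Configurations in a fixed degree}\label{sec:fixed}
We now build the weighted sets that will remain when all the layers have been removed. Let $k\in\{n,n+1,n+2\}$ and $u=h-k\geq2$.

\begin{definition}
A {\it $k$-core} is a weighted set $(Z,c)$ of level $e\geq e_1$, with $|Z|=M_e+k$ and all $c_p\neq0$, such that:
\begin{itemize}
\item[(C1)] no nonzero section of $A$, $\cA$ or $\cQ^+$ vanishes on $Z\setminus\Sigma$, and no nonzero section of $L_{e+2}$ is singular on $Z$;
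\item[(C2)] $\dim I_e(Z)=u$, and the multiplication $R\otimes I_e(Z)\to H_{e+1}$ is injective.
\end{itemize}
\end{definition}

\begin{remark}\label{rem:open}
If all $c_p\neq0$ and (C1) holds, then $\dim cR=h$. By \eqref{eq:WI} we get $\dim I_e(Z)\geq u$, with equality if and only if $W_e(Z)=cR$. Therefore such a weighted set satisfies (C2) as soon as $Z$ is close enough to a given set satisfying (C2). In particular, weighted sets close to a $k$-core are $k$-cores.
\end{remark}

\subsection{Construction of cores}
Choose general $y_1,\ldots,y_u\in H^0(A^2)$ and put
$$
\hat y_i=\prod_{j\neq i}y_j,\qquad U=\langle\hat y_1,\ldots,\hat y_u\rangle,\qquad\Gamma=\bigcup_{i<j}\{y_i=y_j=0\}.
$$
No component of $\Gamma$ lies in $\Sigma$.

\begin{lemma}\label{lem:star}
The space $U$ has dimension $u$, and it consists of all the sections of $A^{2u-2}$ vanishing on $\Gamma$. The multiplication $R\otimes U\to H^0(\Sigma,A^{2u-1})$ is injective.
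\end{lemma}
\begin{proof}
Let $g$ vanish on $\Gamma$. On the smooth connected divisor $\{y_i=0\}$, the section $g$ vanishes along the reduced divisor of $\hat y_i$, so it equals $a_i\hat y_i$ for a constant $a_i$. Then $g-\sum a_i\hat y_i$ is divisible by $y_1\cdots y_u$, and it is zero for reasons of degree.

Suppose that $\sum r_i\hat y_i=0$ on $\Sigma$, with $r_i\in R$. Then $r_i$ vanishes on the reduced divisor $\Sigma\cap\{y_i=0\}$ of $\Sigma$. Thus $r_i/y_i$ is a section of $A^{-1}|_\Sigma$, and so $r_i|_\Sigma=0$. Since $A(-\Sigma)$ has no nonzero sections, $r_i=0$.
\end{proof}

Let $p\in\Sigma$ be a point where $\cA_p\to A_p^{\oplus(n+1)}$ has corank one. We denote by $v_p$ a generator of the kernel, and by $\xi_p=(\xi_{p,i})$ a nonzero solution of $\sum\xi_{p,i}\,\dd x_i(p)=0$. The vector $\xi_p$ defines a nonzero functional on the one-dimensional fibre of $\cQ$ at $p$. Since $B$ has no base points, $v_p$ is not a multiple of the Euler field.

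\begin{proposition}\label{prop:core}
Let $P\subset\Sigma\setminus\Gamma$ be a finite, possibly empty, set of points of corank one. There is a weighted set $(Z^\circ,c^\circ)$ of some level $e\geq e_1$, with $M_e+k$ points, such that:
\begin{enumerate}
\item $Z^\circ\cap\Sigma=P$, and $c^\circ_p\neq0$ for $p\in P$;
\item $I_e(Z^\circ)=G\cdot U$, for a section $G$ with $G(p)=0$ and $v_p(G)\neq0$ for $p\in P$;
\item every neighbourhood of $(Z^\circ,c^\circ)$ contains a $k$-core.
\end{enumerate}
\end{proposition}
\begin{proof}
Take $\nu\gg0$ and $e=(n+1)\nu$. Choose
$$
g_1\in H^0(L_{2\nu+1}\otimes K_X^{-1}),\qquad g_2,\ldots,g_n\in H^0(A^\nu),
$$
general among the sections vanishing on $P$. By Bertini's theorem, their divisors are smooth and meet transversally in a finite set $Z_1$. We also have $Z_1\cap\Sigma=P$ and $v_p(g_2)\neq0$ for $p\in P$. The sum of these divisors and $K_X$ has class $L_{e+1}$. The residue theorem \cite[Chapter 5, \S1]{GH} then gives $c^\circ\in W_{e+1}(Z_1)$ with no zero entry.

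\smallskip
\noindent{\it Claim 1. We have $\dim W_e(Z_1)=h$, and no nonzero section of $A^{\nu-1}$ vanishes on $Z_1$.}

\smallskip
\noindent{\it Proof of Claim 1.} Twist the Koszul resolution of $\cI_{Z_1}$ by $L_e$. The last term is $K_X\otimes A^{-1}$, and the others have no higher cohomology, by Kodaira vanishing. Hence $H^1(L_e\otimes\cI_{Z_1})\cong H^n(K_X\otimes A^{-1})\cong R^*$. If we twist by $A^{\nu-1}$ instead, all $n$ terms are sums of inverses of ample bundles. They have no cohomology in degrees below $n$, so $H^0(A^{\nu-1}\otimes\cI_{Z_1})=0$. This proves Claim 1.

\smallskip
Let $G=g_2g'$, with $g'\in H_{e-\nu-2u+2}$ general. The divisor of $G$ is reduced, it contains $Z_1$, and it contains neither $\Sigma$ nor a component of $\Gamma$. By Lemma \ref{lem:star}, the sections of $L_e$ vanishing on $\{G=0\}\cup\Gamma$ form the space $G\cdot U$.

Add to $Z_1$ points of $(\{G=0\}\cup\Gamma)\setminus\Sigma$, each imposing one new condition on $H_e$, until only $G\cdot U$ is left. Call $Z_2$ the set of new points, give them weight zero, and let $Z^\circ=Z_1\cup Z_2$. The dimension of $W_e$ has not changed, so $|Z^\circ|=M_e+h-u=M_e+k$. This proves (1) and (2). By Lemma \ref{lem:star}, $Z^\circ$ also satisfies (C2).

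\smallskip
\noindent{\it Claim 2. Let $J\subset H_{e+2}$ be the space of sections singular on $Z_1$. Then $|Z_2|-\dim J$ tends to infinity with $\nu$.}

\smallskip
\noindent{\it Proof of Claim 2.} Multiplication by a section of $A^2$ without zeros on $Z_1$ embeds $W_{e+2}(Z_1)$ in $W_e(Z_1)$. Hence $\dim I_{e+2}(Z_1)\leq M_{e+2}-|Z_1|+h$. Choose $g''\in H_{e+3-2\nu}$ without zeros on $Z_1$. By Claim 1, the subspace $g_2g''H^0(A^{\nu-1})$ of $I_{e+2}(Z_1)$ meets $J$ trivially. Therefore
$$
|Z_2|-\dim J\geq h^0(A^{\nu-1})-(M_{e+2}-M_e)-u.
$$
The first term on the right grows like $\nu^n$, and $M_{e+2}-M_e=O(\nu^{n-1})$. This proves Claim 2.

\smallskip
Since the points of $Z_2$ have weight zero, an arbitrarily small displacement makes them general and leaves us with a weighted set. By Claim 2, no nonzero element of $J$ vanishes on $Z_2\setminus\{z\}$, for any $z\in Z_2$. Claim 2 and Lemma \ref{lem:ramification} also give (C1).

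Consider the map $(Z,c)\mapsto\sum c_p\ev_p\in H_{e+1}^*$, where points and weights vary freely. At our weighted set, restrict its differential to the hyperplane $\dd c_z=0$, for a point $z\in Z_2$. A section annihilating the image is singular on $Z_1$ and vanishes on $Z_2\setminus\{z\}$. Its products with sections of $A$ lie in $J$, so it is zero. Thus the weighted sets form a manifold near our point, and on this manifold each $c_z$ has nonzero differential. So there are arbitrarily close weighted sets with no zero weight. They are $k$-cores by Remark \ref{rem:open}.
\end{proof}

\subsection{The case $k=n+1$}
For a weighted set $(Z,c)$ of level $e$ and for $\mu\in\CC$, let
$$
K(Z,c,\Delta,\mu)=\big\{f\in B\otimes H_e:\ \theta_\mu(f)|_Z=0\text{ and }\langle T_\Delta(Z),\theta_\mu(f)\rangle_c=0\big\}.
$$
Its dimension is upper semicontinuous in all the arguments. At $\mu=0$ the space is too large, since it contains $B\otimes I_e(Z)$. The remedy is in the spirit of the differential Horace method: at a point of $\Sigma$ one of the conditions is divisible by $\mu$, and its limit is a condition on a derivative.

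\begin{proposition}\label{prop:differential}
Let $\Delta_0\subset H^1(\cA)$. There is a weighted set $(Z^\circ,c^\circ)$, which is a limit of $(n+1)$-cores, such that
$$
\dim K(Z^\circ,c^\circ,\Delta,\mu)\leq\max\{0,-q(\Delta)\}
$$
for all $(\Delta,\mu)$ close enough to $(\Delta_0,0)$, with $\dim\Delta=\dim\Delta_0$ and $\mu\neq0$.
\end{proposition}
\begin{proof}
Put $q=q(\Delta_0)$. In the exact sequence
$$
0\to H^0(\cA)\to R^{\oplus(n+1)}\to H^0(\cQ)\to H^1(\cA)\to0,
$$
the preimage $S\subset H^0(\cQ)$ of $\Delta_0$ has dimension $(n+1)u+q$. Let $P$ consist of $(n+1)u+\min\{0,q\}$ general points of $\Sigma$. By Lemma \ref{lem:ramification}, the functionals $\xi_p$, for $p\in P$, are independent on $S$. By Lemma \ref{lem:star}, $P$ imposes independent conditions on $B\cdot U\cong B\otimes U$. Let $(Z^\circ,c^\circ)$ be given by Proposition \ref{prop:core}.

Write $\tau=\sum x_if_i$. For $p\in P$, the value of $\theta_\mu(f)$ on $v_p$ is $-\mu\,v_p(\tau)$. For $\mu\neq0$, we may therefore add the equations
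\begin{equation}\label{eq:extra}
v_p(\tau)=0\qquad(p\in P)
\end{equation}
to those defining $K(Z^\circ,c^\circ,\Delta,\mu)$ without changing the solutions. By semicontinuity, it is enough to bound the solutions of the enlarged system at $(\Delta_0,0)$.

Let $f$ be such a solution. Since $\sum f_i\,\dd x_i$ vanishes on $Z^\circ$, all the $f_i$ vanish on $Z^\circ\setminus P$, and $(f_i(p))_i=a_p\xi_p$ for $p\in P$, with $a_p\in\CC$.

Take $s\in S$. Lift it to sections of $A^{\oplus(n+1)}$ on an affine cover such that each point of $Z^\circ$ lies in only one open set. Let $(s_{p,i})_i$ be the value of the lift at $p\in Z^\circ$. The differences of the lifts define a class $\eta\in T_{\Delta_0}(Z^\circ)$. By construction, $\dd x_i(\eta)\in H^1(A\otimes\cI_{Z^\circ})$ is the coboundary of $(s_{p,i})_p$. Hence
$$
0=\langle\eta,\theta_0(f)\rangle_{c^\circ}=\sum_{p\in Z^\circ}c^\circ_p\sum_if_i(p)s_{p,i}=\sum_{p\in P}c_p^\circ\, a_p\,\xi_p(s).
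$$
This holds for every $s\in S$, so all $a_p$ are zero.

Thus $f_i\in I_e(Z^\circ)=G\cdot U$. Then $\tau=G\tau_0$, where $\tau_0\in B\cdot U$ determines $f$. Since $v_p(\tau)=v_p(G)\tau_0(p)$, the equations \eqref{eq:extra} say that $\tau_0$ vanishes on $P$. The solutions therefore have dimension at most $(n+1)u-|P|=\max\{0,-q\}$.
\end{proof}

\subsection{The case $k=n+2$}
We use formula \eqref{eq:thetamu} also for $f\in B_{n+2}\otimes H_e$.

\begin{proposition}\label{prop:injective}
Let $(Z,c)$ be an $(n+2)$-core of level $e$, disjoint from $\Sigma$. For $\mu$ small enough, no nonzero $\eta\in H^1(\cA\otimes\cI_Z)$ satisfies $\langle\eta,\theta_\mu(f)\rangle_c=0$ for all $f\in B_{n+2}\otimes H_e$.
\end{proposition}
\begin{proof}
It suffices to treat $\mu=0$. Since $H^1(A)=0$, the class $\dd x_i(\eta)\in H^1(A\otimes\cI_Z)=\CC^Z/R$ is represented by a vector $z\in\CC^Z$. The hypothesis on $\eta$ gives $\sum c_pz_pg(p)=0$ for all $g\in H_e$. So $cz\in W_e(Z)=cR$, and $\dd x_i(\eta)=0$ for $i=0,\ldots,n+1$. As $\cQ^+$ is locally free along $Z$, the class $\eta$ comes from $H^0(\cQ^+\otimes\cI_Z)$. This space is zero by (C1).
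\end{proof}

\section{Interpolation in high degrees}\label{sec:high}
The rest of the argument is organized as follows.
\begin{enumerate}
\item[\it Step 1:] We add layers to a core, obtaining a weighted set $(Z,c)$ of level $d$.
\item[\it Step 2:] We check that Lemma \ref{lem:limit} applies to $Z$, and that the divisors carrying the layers are fixed components.
\item[\it Step 3:] We remove these divisors and use the results of Section \ref{sec:fixed}.
\end{enumerate}

\begin{notation}
Let $(Z^*,c^*)$ be a $k$-core of level $e$, and let $d=e+m$ with $m\geq e+2$. Choose general $\ell_{e+1},\ldots,\ell_d\in B$. Their divisors $D_j$ are smooth, irreducible, distinct and disjoint from $Z^*$. Put $\Pi=\ell_{e+1}\cdots\ell_d$. For reasons of degree, no nonzero element of $H_{e+1}$ is divisible by $\Pi$. By a {\it layer on $D_j$} we mean a $(j,1-d+j)$-layer that meets no other $D_i$. By Corollary \ref{cor:layers}, general sets of $M_j-M_{j-1}$ points of $D_j$ are layers.
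\end{notation}

\begin{lemma}\label{lem:extension}
Let $\cU$ be a neighbourhood of $(Z^*,c^*)$. There is a weighted set $(Z,c)$ of level $d$, with $M_d+k$ points and no zero weight, such that
$$
Z=Z'\cup Z_{e+1}\cup\cdots\cup Z_d,
$$
where $Z_j$ is a layer on $D_j$, the set $Z'$ meets no $D_j$, and $(Z',c')$ is a $k$-core in $\cU$ for $c'=(\Pi c)|_{Z'}$.
\end{lemma}
\begin{proof}
We take $\cU$ open in the space of all points and weights. We shrink it so that its elements satisfy (C1), have no zero weight and avoid the $D_j$, and so that the weighted sets in $\cU$ are $k$-cores.

By induction on $j$ we construct a weighted set $(Z^j,c^j)$ of level $j$, with no zero weight, of the shape $Z^j=Z'\cup Z_{e+1}\cup\cdots\cup Z_j$ and with $(Z',(\ell_{e+1}\cdots\ell_jc^j)|_{Z'})\in\cU$. The subsets may change at each step. We begin with $(Z^e,c^e)=(Z^*,c^*)$.

Let $j>e$. Let $\mathcal M$ be the manifold of pairs $(Z'\cup Z_{e+1}\cup\cdots\cup Z_{j-1},c)$ such that each $Z_i$ is a layer on $D_i$, no weight is zero, and $(Z',(\ell_{e+1}\cdots\ell_jc)|_{Z'})\in\cU$. No linear relation is imposed on $c$. The map
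$$
\Phi:\mathcal M\to H_{j+1}^*,\qquad\Phi=\sum c_p\ev_p,
$$
is a submersion. Indeed, let $\sigma\in H_{j+1}$ annihilate the image of its differential. Then $\sigma$ is singular on $Z'$, and $\sigma|_{D_i}$ is singular on $Z_i$ for each $i$. By (L3), we can divide $\sigma$ successively by $\ell_{j-1},\ldots,\ell_{e+1}$. The quotient is a section of $L_{e+2}$ singular on $Z'$, and it is zero by (C1).

So the image of $\Phi$ is open. It meets the subspace $(\ell_jH_j)^\perp=H^0(D_j,L_{j+1})^*$ at the point $\Phi(Z^{j-1},c^{j-1}/\ell_j)$. Hence it contains a nonempty open subset of this subspace.

Consider now the sums $\sum_{p\in Z_j}c_p\ev_p\in H^0(D_j,L_{j+1})^*$, where $Z_j$ is a layer on $D_j$ and no $c_p$ is zero. By (L3), no nonzero section of $L_{j+1}|_{D_j}$ is singular on $Z_j$. This algebraic map is therefore a submersion, and its image contains a dense Zariski open set. So one of these sums is the opposite of a value of $\Phi$. The union of the two corresponding configurations is $(Z^j,c^j)$.

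Take $(Z,c)=(Z^d,c^d)$. For $\sigma\in H_{e+1}$, the section $\Pi\sigma\in H_{d+1}$ vanishes on the layers. Hence $c'\in W_{e+1}(Z')$, and $(Z',c')$ is a $k$-core.
\end{proof}

\begin{lemma}\label{lem:removal}
Let $(Z,c)$ be as in Lemma \ref{lem:extension}, and let $\mu=1/(1-m)$. For $f'\in B_{n+2}\otimes H_e$, define $f\in B_{n+2}\otimes H_d$ by
\begin{equation}\label{eq:lift}
f_i=\Pi f_i'+\frac{\partial\Pi}{\partial x_i}\,\sigma',\qquad\text{where }\sigma'=\mu\sum x_if_i'.
\end{equation}
Then:
\begin{enumerate}
\item $\theta_1(f)=\Pi\,\theta_\mu(f')$;
\item every $f\in B\otimes H_d$ such that $\theta_1(f)$ vanishes on $Z\setminus Z'$ arises in this way from some $f'\in B\otimes H_e$;
\item the natural map $T_\Delta(Z)\to T_\Delta(Z')$, $\eta\mapsto\eta'$, is surjective, and $\langle\eta,\Pi\theta\rangle_c=\langle\eta',\theta\rangle_{c'}$ for all $\theta\in H^0(\cA^\vee\otimes L_{e+1})$;
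\item $Z$ and $W=cB_k$ satisfy the hypotheses of Lemma \ref{lem:limit}.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By Euler's formula for the polynomial $\Pi$, we have $\sum x_if_i=(1-m)\Pi\sigma'+m\Pi\sigma'=\Pi\sigma'$. So
$$
\theta_1(f)=\Pi\sum f_i'\,\dd x_i+\sigma'\,\dd\Pi-\dd(\Pi\sigma')=\Pi\,\theta_\mu(f').
$$

(2) Apply Lemma \ref{lem:horace} to $D_d,\ldots,D_{e+1}$. This leads from $E_d(1)$ to $E_e(1-m)$, and the formulas of that lemma compose to \eqref{eq:lift}.

(3) Surjectivity follows from \eqref{eq:T}. Multiplication by $\Pi$ maps $L_{e+1}\otimes\cI_{Z'}$ to $L_{d+1}\otimes\cI_Z$. On $H^1$ it sends $\theta(\eta')$ to $(\Pi\theta)(\eta)$, and its transpose sends $c$ to $c'$.

(4) The hypothesis on $\cA$ holds by (C1). By (L1) we have $I_d(Z)=\Pi\cdot I_e(Z')$, so $W_d(Z)=cR$ by \eqref{eq:WI}. Let $\sum_a cr_a\otimes\Pi g_a$ be in the kernel of \eqref{eq:transversal}, with $r_a\in R$ and $g_a\in I_e(Z')$, and put $\tau=\sum r_ag_a\in H_{e+1}$. The component of its image at $p\in Z_j$ is the value of $c_p\,\tau\,(\Pi/\ell_j)\,\dd\ell_j$. So $\tau$ vanishes on $Z_j$, and hence on $D_j$, by (L1). Thus $\Pi$ divides $\tau$, and $\tau=0$. Now (C2) gives $\sum r_a\otimes g_a=0$.
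\end{proof}

\begin{theorem}\label{thm:normal}
For all $t\gg0$, every vector space $V$ with $V_0\subset V\subset H^0(\cN)$ satisfies interpolation.
\end{theorem}
\begin{proof}
Surjectivity of the evaluation is preserved when we enlarge $V$ or remove points. Injectivity is preserved when we shrink $V$ or add points. So the three claims below imply the theorem.

In each claim we choose a $k$-core and extend it to $(Z,c)$ by Lemma \ref{lem:extension}. By Lemma \ref{lem:limit} and Lemma \ref{lem:removal}(4), it is enough to bound the kernels of $\Psi(Z,cB_k)$. By \eqref{eq:single}, up to sign this is the form
$$
T_\Delta(Z)\times(B_k\otimes H_d)\to\CC,\qquad(\eta,f)\mapsto\langle\eta,\theta_1(f)\rangle_c.
$$
If $f$ is in the right kernel, then $\theta_1(f)$ vanishes on $Z$, by Remark \ref{rem:continuity}. The level $e$ is always fixed before $d$, so $\mu=1/(1-d+e)$ tends to zero as $d$ grows.

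\medskip
\noindent{\it Claim 1. For $d\gg0$, the evaluation of $V_0$ at $M_d+n$ general points is surjective.}

\smallskip
\noindent{\it Proof of Claim 1.} Proposition \ref{prop:core}, with $P=\emptyset$, gives an $n$-core disjoint from $\Sigma$. We choose $\cU$ so that $Z'$ is also disjoint from $\Sigma$. Let $f\in B_n\otimes H_d$ be in the right kernel, and regard it as an element of $B\otimes H_d$ with $f_n=0$. By Lemma \ref{lem:removal}(2), it has the form \eqref{eq:lift}.

Since $\ell_j$ is general, $\partial\Pi/\partial x_n$ is not identically zero on $D_j$. So the equation $f_n=0$ forces $\sigma'$ to vanish on every $D_j$, and $\sigma'=0$. Then $\sum f_i'\,\dd x_i=\theta_\mu(f')$ vanishes on $Z'$, which gives $f_i'\in I_e(Z')$. As $\sum x_if_i'=0$, condition (C2) yields $f'=0$. Hence $f=0$.

\medskip
\noindent{\it Claim 2. For $d\gg0$ and all $\Delta$, the evaluation of $V_\Delta$ at $M_d+n+1$ general points has maximal rank.}

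\smallskip
\noindent{\it Proof of Claim 2.} The Grassmannians of $H^1(\cA)$ are compact, so it suffices to find one threshold for all $\Delta$ in a neighbourhood of a given $\Delta_0$. Take $(Z^\circ,c^\circ)$ from Proposition \ref{prop:differential}. Its bound holds for all $\Delta$ in a neighbourhood of $\Delta_0$ and all $d$ above a common threshold.

Fix such $\Delta$ and $d$. By semicontinuity, we can choose an $(n+1)$-core close to $(Z^\circ,c^\circ)$, and then $\cU$, so that
$$
\dim K(Z',c',\Delta,\mu)\leq\max\{0,-q(\Delta)\}.
$$
By Lemma \ref{lem:removal}(1)--(3), each element of the right kernel is obtained by \eqref{eq:lift} from an element of $K(Z',c',\Delta,\mu)$. So the cokernel of the evaluation has dimension at most $\max\{0,-q(\Delta)\}$. By \eqref{eq:dimV}, this means that the rank is maximal.

\medskip
\noindent{\it Claim 3. For $d\gg0$, the evaluation of $H^0(\cN)$ at $M_d+n+2$ general points is injective.}

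\smallskip
\noindent{\it Proof of Claim 3.} Here $\Delta=H^1(\cA)$. By Proposition \ref{prop:core}, there is an $(n+2)$-core disjoint from $\Sigma$. For $d\gg0$ it satisfies the conclusion of Proposition \ref{prop:injective}, and we choose $\cU$ so that $(Z',c')$ does too.

Let $\eta$ be in the left kernel. By Lemma \ref{lem:removal}(1) and (3), $\langle\eta',\theta_\mu(f')\rangle_{c'}=0$ for all $f'\in B_{n+2}\otimes H_e$. Hence $\eta'=0$, so $\eta$ comes from a family of vectors $v_p\in\cA_p$ with $p\in Z\setminus Z'$. Consider
$$
B\otimes H_d\to\bigoplus_{p\in Z\setminus Z'}\cA_p^\vee,\qquad f\mapsto\theta_1(f)|_{Z\setminus Z'}.
$$
By Lemma \ref{lem:removal}(2), the kernel has dimension at most $(n+1)M_e$. The target has dimension $(n+1)(M_d-M_e)$, so the map is surjective. The family $(c_pv_p)$ annihilates its image. Therefore all $v_p$ are zero, and $\eta=0$.
\end{proof}

\begin{theorem}\label{thm:geometric}
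For all $t\gg0$, the following hold.
\begin{enumerate}
\item Every irreducible $\PGL_{N+1}$-invariant closed subvariety of the Hilbert scheme containing $[X_t]$ satisfies interpolation. In particular, every irreducible component through $[X_t]$ does.
\item The largest number of general points lying on a projective translate of $X_t$ is $N+n+2$ if the stabilizer of $X_t$ in $\PGL_{N+1}$ has dimension at most $n(n+2)$, and $N+n+1$ otherwise.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Let $\cH$ be such a subvariety, with its reduced structure, and write $\dim\cH=s(N-n)+r$ with $0\leq r<N-n$. Take a sequence of smooth points of $\cH$ tending to $[X_t]$. Along a subsequence, their tangent spaces tend to a subspace $V\subset H^0(\cN)$ of dimension $\dim\cH$. It contains $V_0$, because $\cH$ is invariant.

By Theorem \ref{thm:normal}, there are points $p_1,\ldots,p_{s+1}\in X_t$ such that the evaluation of $V$ is surjective at the first $s$ of them and injective at all $s+1$. Both properties are open. So they hold for the tangent space at a smooth point $[X']\in\cH$, with $X'$ smooth, and for suitable points $p'_i\in X'$.

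The variety of tuples $([X'],p'_1,\ldots,p'_{s+1})$ with $p'_i\in X'$ is smooth at this point, of dimension $\dim\cH+(s+1)n=sN+n+r$. There, its projection to $(\PP^N)^{s}$ is a submersion and its projection to $(\PP^N)^{s+1}$ is an immersion. Hence $s$ general points lie on members of $\cH$, and these members sweep out a variety of dimension at least $n+r$. This variety meets a general linear space of dimension $N-n-r$.

(2) The stabilizer has dimension $h^0(\cA)-1=n(n+2)-q(0)$. By \eqref{eq:dimV}, the orbit has dimension $(N+n+2)(N-n)+q(0)$, and $|q(0)|<N-n$ for $t\gg0$. So $s=N+n+2$ if $q(0)\geq0$, and $s=N+n+1$ otherwise. The argument in (1), applied to the orbit with $X'=X_t$, gives a translate through $s$ general points. A count of dimensions excludes $s+1$ points.
\end{proof}

\begin{example}
If $X$ is not uniruled, the stabilizer is finite. Thus high degree embeddings of abelian varieties, Calabi--Yau varieties and varieties of general type can be moved through exactly $N+n+2$ general points. The same number, $N+4$, occurs for $\PP^1\times\PP^1$, whose automorphism group has dimension $6$.

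The second case of Theorem \ref{thm:geometric}(2) also occurs. The Hirzebruch surface $\mathbb F_a$, with $a\geq4$, has an automorphism group of dimension $a+5>8$, so its translates contain only $N+3$ general points. On the other hand, $h^1(\cA)=a-1$ and $H^1(\cN)=0$. Hence the Hilbert scheme is smooth at $[X_t]$, of dimension $(N+4)(N-2)+2$, and the deformations of $X_t$ do pass through $N+4$ general points.
\end{example}

\end{document}
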